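\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\f}{\varphi}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\title[A Lyapunov functional on a dissipative waveguide]
{A Lyapunov functional for the Schr\"odinger equation on a dissipative waveguide}
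\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Royer's theorem on the exponential decay of solutions
of the Schr\"odinger equation in a straight waveguide with absorbing boundary.
One explicit integral operator in the transverse variable and one integration
by parts produce a strict Lyapunov functional. No spectral analysis is needed,
the absorption index may be merely bounded and measurable, and the constants
are explicit.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and $l>0$. The boundary of the waveguide
$\Omega=\R^{d-1}\times\,]0,l[$ has two sides,
$\Sigma_0=\R^{d-1}\times\{0\}$ and $\Sigma_l=\R^{d-1}\times\{l\}$. Given
$u_0\in L^2(\Omega)$ and a non-negative absorption index
$a\in L^\infty(\partial\Omega)$, we study the problem
\begin{equation}\label{schrodinger}
\begin{cases}
i\partial_tu+\Delta u=0 & \text{on } ]0,+\infty[\,\times\Omega,\\
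\partial_\nu u=iau & \text{on } ]0,+\infty[\,\times\partial\Omega,\\
u(0,\cdot)=u_0 & \text{on } \Omega,
\end{cases}
\end{equation}
where $\nu$ is the exterior unit normal. The quantity
$\nr{u(t)}_{L^2(\Omega)}^2$ decreases at the rate
$2\int_{\partial\Omega}a\abs{u(t)}^2$. This rate only involves the trace of
$u(t)$, and the rays parallel to $\partial\Omega$ never meet the damping, so a
uniform decay is not obvious.

\medskip

On bounded domains, boundary stabilization of the Schr\"odinger equation has a
long history. Machtyngier and Zuazua \cite{mz} obtained exponential decay in
$H^1$, for a different feedback, by adding a multiplier term to the energy.
For feedbacks of the type used in \eqref{schrodinger}, decay in $L^2$ is due to
Lasiecka, Triggiani and Zhang \cite{ltz} (see also \cite{lt}). They use
microlocal analysis to bring the estimates down from $H^1$, where multipliers
naturally work, to $L^2$. On product domains, it is known that control
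properties of the Schr\"odinger equation pass from one factor to the product,
even though some rays are not controlled \cite{bz,miller}.

Exponential decay for \eqref{schrodinger} was proved by Royer
\cite[Theorem 1.1]{royer}. He assumes that $a\in W^{1,\infty}(\partial\Omega)$
lies between two positive constants, either on the whole boundary, or on one
side with $a=0$ on the other. For constant $a$, he locates the eigenvalues of
the transverse operator, shows that its eigenfunctions form a Riesz basis, and
deduces a resolvent bound by separation of variables. Quadratic estimates
extend this bound to variable $a$, and a contour deformation converts it into
time decay. The Riesz basis approach was later applied to a coupled system in
\cite{abr}.

\medskip

Our purpose is to replace all these steps by an elementary computation. We
prove the following statement, which contains both cases of Royer's theorem.

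\begin{theorem}\label{th-decay}
Let $0<a_0\leq a_1$. Assume that $0\leq a\leq a_1$ almost everywhere on
$\partial\Omega$, and that $a\geq a_0$ almost everywhere on at least one of
the sides $\Sigma_0$, $\Sigma_l$. Set
\begin{equation}\label{def-M}
M=\frac{3l}{2a_0}+a_1l^3\qquad\text{and}\qquad\gamma=\frac2{3M}.
\end{equation}
Then for every $u_0\in L^2(\Omega)$ the solution $u$ of \eqref{schrodinger}
satisfies
\[
\forall t\geq0,\qquad
\nr{u(t)}_{L^2(\Omega)}\leq\sqrt3\,e^{-\gamma t}\nr{u_0}_{L^2(\Omega)}.
\]
\end{theorem}

For constant damping on one side, $\gamma$ has the correct order both when the
damping is weak and when it is strong (Remark \ref{rem-rate}). The resolvent
bound \cite[Theorem 1.2]{royer} is now a consequence of the decay (Corollary
\ref{cor-resolvent}). We do not revisit the other results of \cite{royer},
such as the smoothing effect or the case of an index which changes sign.

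Here is the idea, for damping on $\Sigma_l$. Write $(x,y)$ for a point of
$\R^{d-1}\times\,]0,l[$. Up to boundary terms, the time derivative of the
virial quantity $\Im\int_\Omega y\,\partial_yu\,\bar u$ is
$2\int_\Omega\abs{\partial_yu}^2$. This is one derivative too many for our
problem. We therefore form the same quantity with the transverse primitive
$w(x,y)=\int_0^yu(x,s)\,ds$ in place of $u$, and consider
\begin{equation}\label{lyapunov}
E=M\int_\Omega\abs u^2-2\Im\int_\Omega y\,u\,\bar w.
\end{equation}
It turns out that $E$ is comparable to $\int_\Omega\abs u^2$ and that
$E'\leq-2\int_\Omega\abs u^2$.

The multiplier $y\partial_y$ goes back to Rellich and Morawetz, and its use in
a perturbed energy is the method of \cite{mz}. Lowering the level of an
estimate by applying it to a primitive is also a familiar device. For a recent
Lyapunov functional with a nonlocal term, for the damped wave equation on an
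interval, see Coron \cite{coron}. We are not aware of an earlier use of
\eqref{lyapunov} for the present problem.

\medskip

Section \ref{sec-operator} recalls how \eqref{schrodinger} is solved. The key
inequality is proved in Section \ref{sec-multiplier}, and Theorem
\ref{th-decay} is deduced in Section \ref{sec-decay}. No result of
\cite{royer} is used. Throughout, $\nr\cdot$ and $\innp\cdot\cdot$ are the
norm and the inner product of $L^2(\Omega)$, the latter being linear in its
first argument.

\section{The operator and its semigroup}\label{sec-operator}

By the trace theorem, the form
\[
q_a(\f,\psi)=\int_\Omega\nabla\f\cdot\nabla\bar\psi
-i\int_{\partial\Omega}a\f\bar\psi
\]
is continuous on $H^1(\Omega)$. Let $\Dom(H_a)$ be the set of
$\f\in H^1(\Omega)$ for which there is an element $H_a\f$ of $L^2(\Omega)$,
necessarily unique, such that
\begin{equation}\label{def-Ha}
\forall\psi\in H^1(\Omega),\qquad\innp{H_a\f}\psi=q_a(\f,\psi).
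\end{equation}
This is the weak formulation of $-\Delta$ with the condition
$\partial_\nu\f=ia\f$.

We use the Lumer--Phillips theorem in the following form
\cite[Section 1.4]{pazy}. If an operator $A$ on a Hilbert space satisfies
$\Re\innp{A\f}\f\leq0$ on its domain and $1-A$ is onto, then $A$ is densely
defined and generates a strongly continuous semigroup of contractions. For
$u_0\in\Dom(A)$, the map $t\mapsto e^{tA}u_0$ is then the only $C^1$ solution
of $u'=Au$, $u(0)=u_0$, with values in $\Dom(A)$.

\begin{proposition}\label{prop-semigroup}
The operator $-iH_a$ is densely defined and generates a strongly continuous
semigroup of contractions on $L^2(\Omega)$.
\end{proposition}

\begin{proof}
For $\f\in H^1(\Omega)$ we have
\begin{equation}\label{dissipation}
\Im q_a(\f,\f)=-\int_{\partial\Omega}a\abs\f^2\leq0,
\end{equation}
so $\Re\innp{-iH_a\f}\f\leq0$ on $\Dom(H_a)$. Moreover
\[
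\Re\Big[(1+i)\big(q_a(\f,\f)-i\nr\f^2\big)\Big]\geq\nr{\nabla\f}^2+\nr\f^2.
\]
Hence $1+iH_a=i(H_a-i)$ is onto by the Lax--Milgram theorem.
\end{proof}

The solution of \eqref{schrodinger} is $u(t)=e^{-itH_a}u_0$.

\begin{remark}
In \cite{royer} the Laplacian is given the domain
$\{\f\in H^2(\Omega):\partial_\nu\f=ia\f\}$. By Green's formula that operator
is a restriction of $H_a$. Its $C^1$ solutions are therefore of the form
$e^{-itH_a}u_0$ by uniqueness, and so are their limits in $L^2(\Omega)$. Thus
the solutions considered in \cite{royer} are the ones considered here.
\end{remark}

\section{The transverse multiplier}\label{sec-multiplier}

From now on $a$ is as in Theorem \ref{th-decay}. After the reflection
$y\mapsto l-y$ if necessary, we may assume that $a\geq a_0$ on $\Sigma_l$.
For $\f\in L^2(\Omega)$ we set
\[
(K\f)(x,y)=iy\int_0^y\f(x,s)\,ds-i\int_y^ls\,\f(x,s)\,ds.
\]
The operator $K$ acts in the transverse variable only. Its kernel
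$i\operatorname{sgn}(y-s)\max(y,s)$ is Hermitian and has modulus at most $l$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{K-pointwise}
\abs{(K\f)(x,y)}^2\leq l^3\int_0^l\abs{\f(x,s)}^2ds,\qquad0\leq y\leq l.
\end{equation}
Thus $K$ is self-adjoint on $L^2(\Omega)$, with norm at most $l^2$. For
$\f\in H^1(\Omega)$ we have
\begin{equation}\label{K-derivatives}
\nabla_xK\f=K\nabla_x\f,\qquad\partial_yK\f=i(w+2y\f),
\qquad\text{where } w(x,y)=\int_0^y\f(x,s)\,ds.
\end{equation}
In particular $K$ is also bounded on $H^1(\Omega)$.

\begin{proposition}\label{prop-key}
With $M$ given by \eqref{def-M}, every $\f\in H^1(\Omega)$ satisfies
\[
\Im q_a(\f,K\f)\geq\nr\f^2-M\int_{\partial\Omega}a\abs\f^2.
\]
\end{proposition}

\begin{proof}
Both sides are continuous on $H^1(\Omega)$, so we may assume that $\f$ is the
restriction of a function in $C_0^\infty(\R^d)$.

\stepp The derivatives in $x$ do not contribute to $\Im q_a(\f,K\f)$, since
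$\innp{\partial_{x_j}\f}{K\partial_{x_j}\f}$ is real. For the derivative in
$y$, we use \eqref{K-derivatives} and $\partial_yw=\f$ to write
\[
\Im\big(\partial_y\f\,\overline{\partial_yK\f}\big)
=-\Re\big(\partial_y\f\,(\bar w+2y\bar\f)\big)
=2\abs\f^2-\partial_y\big(y\abs\f^2+\Re(\f\bar w)\big).
\]
We integrate over $\Omega$. Since $y$ and $w$ vanish on $\Sigma_0$, we obtain
\begin{equation}\label{identity}
\Im q_a(\f,K\f)=2\nr\f^2-\int_{\Sigma_l}\big(l\abs\f^2+\Re(\f\bar w)\big)
-\Re\int_{\partial\Omega}a\f\,\overline{K\f}.
\end{equation}

\stepp The Cauchy--Schwarz inequality gives
$\int_{\Sigma_l}\abs w^2\leq l\nr\f^2$. Since $a\geq a_0$ on $\Sigma_l$ and
$a\geq0$ on $\Sigma_0$, it follows that
\[
\int_{\Sigma_l}\big(l\abs\f^2+\abs\f\abs w\big)
\leq\frac{3l}2\int_{\Sigma_l}\abs\f^2+\frac1{2l}\int_{\Sigma_l}\abs w^2
\leq\frac{3l}{2a_0}\int_{\partial\Omega}a\abs\f^2+\frac12\nr\f^2.
\]
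Next, \eqref{K-pointwise} at $y=0$ and $y=l$ gives
$\int_{\partial\Omega}a\abs{K\f}^2\leq2a_1l^3\nr\f^2$, so
\begin{align*}
\int_{\partial\Omega}a\abs\f\abs{K\f}
&\leq a_1l^3\int_{\partial\Omega}a\abs\f^2
+\frac1{4a_1l^3}\int_{\partial\Omega}a\abs{K\f}^2\\
&\leq a_1l^3\int_{\partial\Omega}a\abs\f^2+\frac12\nr\f^2.
\end{align*}
Inserting these two bounds in \eqref{identity} proves the proposition.
\end{proof}

\section{Decay of the solution}\label{sec-decay}

\begin{proof}[Proof of Theorem \ref{th-decay}]
By Proposition \ref{prop-semigroup} and density, we may assume that
$u_0\in\Dom(H_a)$. Then $u\in C^1(\R_+,L^2(\Omega))$ takes its values in
$\Dom(H_a)$, and $u'=-iH_au$. We set
\[
E(t)=\innp{(M-K)u(t)}{u(t)},
\]
which is the functional \eqref{lyapunov}. Since
$M\geq l/a_0+a_0l^3\geq2l^2$, the norm of $K$ is at most $M/2$, and hence
\begin{equation}\label{equivalence}
\frac M2\nr{u(t)}^2\leq E(t)\leq\frac{3M}2\nr{u(t)}^2.
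\end{equation}
The operator $M-K$ is self-adjoint and preserves $H^1(\Omega)$. By
\eqref{def-Ha}, \eqref{dissipation} and Proposition \ref{prop-key},
\begin{align*}
E'&=2\Re\innp{-iH_au}{(M-K)u}=2\Im q_a\big(u,(M-K)u\big)\\
&=-2M\int_{\partial\Omega}a\abs u^2-2\Im q_a(u,Ku)\leq-2\nr u^2.
\end{align*}
With \eqref{equivalence} this gives $E'\leq-2\gamma E$. Therefore
$E(t)\leq e^{-2\gamma t}E(0)$ and, by \eqref{equivalence} again,
$\nr{u(t)}^2\leq3e^{-2\gamma t}\nr{u_0}^2$.
\end{proof}

\begin{corollary}\label{cor-resolvent}
Every $z\in\C$ with $\Im z>-\gamma$ lies in the resolvent set of $H_a$, and
the norm of $(H_a-z)^{-1}$ on $L^2(\Omega)$ is at most
$\sqrt3/(\gamma+\Im z)$.
\end{corollary}

\begin{proof}
The resolvent of a generator is the Laplace transform of its semigroup:
$(H_a-z)^{-1}=i\int_0^\infty e^{itz}e^{-itH_a}\,dt$. Theorem \ref{th-decay}
gives the convergence of the integral and the bound.
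\end{proof}

\begin{remark}\label{rem-rate}
Both terms in $M$ are needed. Let $a$ be a constant $\alpha>0$ on $\Sigma_l$
and $0$ on $\Sigma_0$. If $\kappa\tan\kappa=-i\alpha l$ and
$g\in H^2(\R^{d-1})\setminus\{0\}$, then
\[
u(t,x,y)=e^{-it\kappa^2/l^2}\,\big(e^{it\Delta_x}g\big)(x)\,\cos(\kappa y/l)
\]
is a solution whose norm decays exactly at the rate $-\Im(\kappa^2)/l^2$. We
apply the inverse function theorem to $\kappa\tan\kappa$, as a function of
$\kappa^2$ near $0$, and to $\cot(\kappa)/\kappa$ near $\pi/2$. This gives
roots such that
\[
\kappa^2=-i\alpha l+O(\alpha^2)\quad(\alpha\to0),\qquad
\kappa=\frac\pi2-\frac{i\pi}{2\alpha l}+O(\alpha^{-2})\quad(\alpha\to+\infty).
\]
The corresponding rates are equivalent to $\alpha/l$ and
$\pi^2/(2\alpha l^3)$. In the same two limits, the rate $\gamma$ of Theorem
\ref{th-decay} with $a_0=a_1=\alpha$ is equivalent to $4\alpha/(9l)$ and
$2/(3\alpha l^3)$.
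\end{remark}

\end{document}
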